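# Subsampling empirical copulas: the exact range of subsample sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kojadinovic and Stemikovskaya proved that subsampling $b$ out of $n$ i.i.d. observations is valid for empirical copula processes when $b\to\infty$ and $\lim b/n<1$. Under the same assumption on the copula, we find the exact range. For the empirical and checkerboard copulas it is $b\to\infty$, $(n-b)/\log^2 n\to\infty$. For the empirical beta copula it is $b\to\infty$, $n-b\to\infty$. In weighted norms we replace second-order smoothness by a nearly necessary first-order condition, and exponential mixing by polynomial mixing. In $L^p$ we prove validity for every copula.

## 1. Setting and previous results

We observe $n$ terms of a stationary sequence in $\mathbb R^d$, $d\ge2$, with continuous margins, copula $C$, and almost surely no ties. All estimators depend only on ranks, so we work with observations $U_1,\dots,U_n$ having distribution function $C$. In conditional probabilities, $U_j$ denotes the $j$th coordinate of a generic observation.

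For a sample of size $m$ with coordinatewise ranks $R_{ij}$, put
$$K(s)=\#\{i:R_{ij}\le s_j\text{ for all }j\},\qquad s\in\mathbb Z^d .$$
The function $K$ is nondecreasing and 1-Lipschitz in each coordinate. The standard estimators are $C_m(u)=m^{-1}\mathsf E K(S)$, where $S_1,\dots,S_d$ are independent auxiliary variables and $\mathsf E$ integrates over auxiliary variables only:

| Estimator | $S_j$ |
|---|---|
| rank-based empirical copula $C^-_m$ | $\lfloor mu_j\rfloor$ |
| Deheuvels' empirical copula $C^+_m$ | $\lceil mu_j\rceil$ |
| checkerboard copula $C^\#_m$ | $\lfloor mu_j\rfloor+\mathrm{Bernoulli}(mu_j-\lfloor mu_j\rfloor)$ |
| beta copula $C^\beta_m$ [SST] | $\mathrm{Bin}(m,u_j)$ |

We call the first three *rough*. They differ from one another by at most $d/m$. The last two are copulas. Write $\mathbb C_m=\sqrt m\,(C_m-C)$.

Let $1\le b=b_n<n$ and $h=n-b$. We use the two settings of [KS].

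* **I.i.d. case.** A subsample is a uniformly random subset of size $b$.
* **Mixing case.** The sequence is serially dependent, with strong mixing coefficients $O(k^{-a})$ for some $a>1$. A subsample is a uniformly random block of $b$ consecutive observations.

With $C_b$ computed from the subsample, the corrected replicate is
$$Z=\sqrt{nb/h}\,(C_b-C_n).$$
Let $Z_1,Z_2$ be replicates from two independently chosen subsamples.

Let $G$ be the empirical distribution function and $\alpha=\sqrt n(G-C)$. In both cases $\alpha\rightsquigarrow\mathbb G$, a continuous centred Gaussian process. For a function $f$ on $[0,1]^d$, let $f_j$ be $f$ with all arguments but the $j$th set to 1. Put
$$Lf(u)=f(u)-\sum_j\dot C_j(u)f_j(u_j),\qquad \mathbb C=L\mathbb G,$$
where $\dot C_j=\partial C/\partial u_j$, taken as 0 where it does not exist. Put also
$$\rho(s)=\sqrt{s(1-s)},\qquad g(u)=\min_j\min\{u_j,\ \max_{k\ne j}(1-u_k)\}.$$

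**Definition.** Subsampling is *valid at $\omega$* if $(\mathbb C_n,Z_1,Z_2)/g^\omega$ converges weakly in $\ell^\infty([0,1]^d)^3$ to three independent copies of $\mathbb C/g^\omega$. Here $g^0\equiv1$. For $\omega>0$ the ratios are set to 0 where $g=0$.

The literature uses two conditions of Segers [Seg].

* **(S)** Each $\dot C_j$ exists and is continuous on $\{0<u_j<1\}$.
* **(S2)** In addition, $\ddot C_{jk}$ exists and is continuous on $\{0<u_j,u_k<1\}$, and $|\ddot C_{jk}(u)|\le c\min\{\rho(u_j)^{-2},\rho(u_k)^{-2}\}$.

Under (S), $\mathbb C$ has continuous paths, and for all four estimators ([Seg], [SST, Corollary 3.7]; see also [KS])
$$\|\mathbb C_n-L\alpha\|_\infty=o_P(1).\tag{1}$$

**The best previous results** known to me are as follows.

1. Under (S), subsampling is valid at 0 if $b\to\infty$ and either $\lim b/n<1$ (i.i.d.) or $b/n\to0$ (mixing) [KS, Theorem 1].
2. Under (S2), with exponential mixing in the dependent case, the same holds for $C^\#$ and $C^\beta$ at every $\omega<1/2$ [KS, Theorem 3]. This rests on [BBV] and [BS]. A version in [BBV] allows abstract conditions on the dependence, but it also assumes (S2).
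3. The empirical copula process converges in $L^p$, and can be bootstrapped there, if the partial derivatives exist and are continuous on a set of full measure [BSV].

Later work treats other resampling schemes and other smoothers [KST, KY, LB]. For the sample mean, Wu [Wu] showed that $b,h\to\infty$ is necessary and sufficient. Shi [Shi] studied a single quantile.

## 2. New results

**Theorem 1 (exact range).** Assume the i.i.d. case and (S).

(a) For $C^\beta$, subsampling is valid at 0 if and only if $b\to\infty$ and $h\to\infty$.

(b) For each rough estimator, it is valid at 0 if and only if $b\to\infty$ and $h/\log^2n\to\infty$.

(c) Suppose that $0<\dot C_j<1$ on $(0,1)^d$ for all $j$, that $h\to\infty$, and that $h=o(\log^2n)$. For each rough estimator, $(\|Z_1\|_\infty,\|Z_2\|_\infty)$ converges in law to two independent copies of $\Psi(\mathbb G)$, where
$$\Psi(f)=\max_{J\subset\{1,\dots,d\}}\ \sup_u\Big|f(u)-\sum_{j\in J}f_j(u_j)\Big|.$$

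Thus the threshold $\log^2n$ is the same for every copula satisfying (S). Below it the error can be large. For bivariate independence, the largest variance of the Gaussian fields in $\Psi(\mathbb G)$ is $1/4$, against $1/16$ for $\mathbb C$.

For $0<\theta\le1/2$, consider the following first-order condition.

**(B$_\theta$)** There is $c_0\ge1$ such that, for all $j\ne k$, all $t>0$ and almost all $s\in(0,1)$,
$$P\big(\min(U_k,1-U_k)\le t\mid U_j=s\big)\le c_0\,t^\theta/\rho(s).$$

**Theorem 2 (weights).** Assume (S) and (B$_\theta$), and let $0<\omega<\theta$.

(a) In the i.i.d. case, subsampling of $C^\beta$ is valid at $\omega$ if and only if $b\to\infty$ and $h\to\infty$.

(b) In the i.i.d. case, subsampling of $C^\#$ is valid at $\omega$ if $b\to\infty$ and $h/n^{2\omega}\to\infty$. These conditions are also necessary if, for some $\varepsilon>0$,
$$P(\varepsilon\le U_2\le1-\varepsilon\mid U_1=s)\ge\varepsilon\quad\text{for almost all }s<\varepsilon.\tag{2}$$
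Condition (2) holds, for example, when $C$ has a density bounded away from zero.

(c) In the mixing case, subsampling of $C^\#$ and $C^\beta$ is valid at $\omega$ if $b\to\infty$, $b/n\to0$ and $\omega<\theta(1-1/a)$.

**Proposition 3.** Condition (S2) implies (B$_{1/2}$). Conversely, in the i.i.d. case under (S), if $\mathbb C/g^\omega$ has bounded paths for some $\omega\in(0,1/2]$, then (B$_\omega$) holds.

So Theorem 2 contains [KS, Theorem 3]. In the i.i.d. case its boundary condition is necessary up to the endpoint $\omega=\theta$. Its assumptions are strictly weaker than (S2): take the density $1+\varphi(u_1)\varphi(u_2)$, with $\varphi$ continuous and nowhere differentiable, $|\varphi|\le1$ and $\int\varphi=0$.

**Theorem 4 (no smoothness).** Assume the i.i.d. case, let $C$ be any copula, and let $1\le p<\infty$. If $b\to\infty$ and $h\to\infty$, then for all four estimators $(\mathbb C_n,Z_1,Z_2)$ converges weakly in $L^p([0,1]^d)^3$ to three independent copies of $\mathbb C$.

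In the mixing case we improve the assumptions for weighted convergence, but not the range of $b$.

## 3. The effect of deleting observations

For a sample of size $m$, let $x_j(r)$ be the $r$th order statistic in coordinate $j$ for $0<r<m$. Set $x_j(r)=0$ for $r\le0$ and $x_j(r)=1$ for $r\ge m$. For $s\in\{0,\dots,m\}^d$, and with $G,\alpha$ referring to that sample,
$$K(s)=mG(x(s)),\qquad x_j(s_j)-s_j/m=-m^{-1/2}\alpha_j(x_j(s_j)).\tag{3}$$
Every copula is 1-Lipschitz in each coordinate, and $\mathsf E(S_j/m-u_j)^2\le1/m$. Hence $\|\mathbb C_m\|_\infty\le(d+1)\|\alpha\|_\infty+d=O_P(1)$.

The rest of this section concerns the i.i.d. case and uses no smoothness. The kept and deleted observations are independent samples of sizes $b$ and $h$. A prime marks the kept sample and a double prime the deleted one. Put $W=\sqrt{nb/h}\,(G'-G)$. Then
$$Z=\sqrt{\tfrac nh}\,\mathbb C_b-\sqrt{\tfrac bh}\,\mathbb C_n,\qquad
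W=\sqrt{\tfrac nh}\,\alpha'-\sqrt{\tfrac bh}\,\alpha=\sqrt{\tfrac hn}\,\alpha'-\sqrt{\tfrac bn}\,\alpha''.\tag{4}$$
The replicates of the three rough estimators differ by at most $2d\sqrt{1/b+1/h}$. For Theorems 1 and 4 it therefore suffices to treat $C^-$ and $C^\beta$.

**Lemma 5.** If $b,h\to\infty$, then $(\alpha,W_1,W_2)$ converges weakly to three independent copies of $\mathbb G$. Here $W_1,W_2$ come from the two subsamples.

*Proof.* Tightness follows from the last expression in (4). Given the two subsets, each process has the form $\sum_iw_i\{1(U_i\le u)-C(u)\}$, where $\sum w_i^2=1$ and $\max|w_i|\le\min(b,h)^{-1/2}$. The weight vectors of $W_1$ and $W_2$ are orthogonal to the constant weight vector of $\alpha$. They are independent random permutations of a centred unit vector, so their inner product has second moment $1/(n-1)$. Lindeberg's theorem, applied conditionally on the subsets, gives the finite-dimensional limits. ∎

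Let $N_j(r)=hG''_j(x_j(r))$ be the number of deleted points among the $r$ lowest in coordinate $j$. Separating deleted from kept points gives
$$K(s)=hG''(x(s))+K'(s-N(s)).$$
Let $S$ and $S'$ be the auxiliary vectors for sizes $n$ and $b$. Put $T=S-N(S)$ and $\Delta=nC_n-bC_b-hC$. Then
$$\Delta(u)=\mathsf E\{hG''(x(S))-hC(u)\}+\mathsf E\{K'(T)-K'(S')\},\tag{5}$$
$$Z=-\sqrt{b/n}\;\Delta/\sqrt h+\sqrt{h/n}\;\mathbb C_b.\tag{6}$$

Write $S=S'+S''$. For $C^\beta$ we couple so that $S''_j\sim\mathrm{Bin}(h,u_j)$ is independent of $S'$. For $C^-$ we have $S''_j\in\{\lfloor hu_j\rfloor,\lceil hu_j\rceil\}$. Define the integers
$$D_j=S''_j-hG''_j(u_j),\qquad A_j=K'(S'+D^{j})-K'(S'+D^{j-1}),$$
where $D^j=(D_1,\dots,D_j,0,\dots,0)$. Then $A_j$ lies between 0 and $D_j$, and
$$\mathsf ED_j=-\sqrt h\,\alpha''_j(u_j)+O(1),\qquad \mathsf ED_j^2\le2h\{\rho(u_j)^2+\alpha''_j(u_j)^2\}+2.\tag{7}$$

**Lemma 6.** Let $h\to\infty$ and $h/n\to0$. For $C^-$ and $C^\beta$, uniformly in $u$,
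$$Z(u)=-\alpha''(u)-h^{-1/2}\sum_j\mathsf EA_j+o_P(1).\tag{8}$$
Consequently,
$$Z(u)-LW(u)=-h^{-1/2}\sum_j\mathsf E\{A_j-\dot C_j(u)D_j\}+o_P(1).\tag{9}$$

*Proof.* By (3), $\sup_u\mathsf E|x(S)-u|_1=O_P(n^{-1/2})$. The process $\alpha''$ is bounded in probability and asymptotically equicontinuous. Therefore
$$h\,\mathsf E|G''(x(S))-G''(u)|\le\sqrt h\,\mathsf E|\alpha''(x(S))-\alpha''(u)|+h\,\mathsf E|x(S)-u|_1=o_P(\sqrt h)$$
uniformly. The same estimate for the margins gives $\mathsf E|T-S'-D|_1=o_P(\sqrt h)$. Since $K'$ is Lipschitz, (5) becomes $\Delta=\sqrt h\,\alpha''+\sum_j\mathsf EA_j+o_P(\sqrt h)$. Now (6) gives (8), and (4) and (7) give (9). ∎

We use the conditional independence of concomitants [Bha]. Fix $j$ and sort the kept sample by its $j$th coordinates $U_{(1)}<\dots<U_{(b)}$. Let $Y_r$ be the other coordinates of the $r$th point. Given the $j$th coordinates, the $Y_r$ are independent, with distribution functions $y\mapsto p_y(U_{(r)})$, where
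$$p_y(z)=P(U_{-j}\le y\mid U_j=z).$$
Under (S) we may take $p_y(z)=\dot C_j(z,y)$.

By *the window* we mean the set of integers $r$ with $\min(S'_j,S'_j+D_j)<r\le\max(S'_j,S'_j+D_j)$. Then
$$A_j=\operatorname{sign}(D_j)\sum_{r\in\text{window}}1(Y_r\le\hat y),\qquad \hat y_k=x'_k\big(S'_k+D_k1(k<j)\big),\tag{10}$$
where ranks outside $\{1,\dots,b\}$ contribute zero.

## 4. Proof of Theorem 1

### Sufficiency

By (1) and Lemma 5, we must show $\|Z-LW\|_\infty=o_P(1)$. Passing to subsequences, assume that $h/n$ converges. If the limit is positive, (1) and (4) suffice. So let $h/n\to0$. By (9), we need
$$\sup_u|\mathsf EA_j-\dot C_j(u)\mathsf ED_j|=o_P(\sqrt h).\tag{11}$$
The expression inside the supremum is at most $\mathsf E|D_j|$. By (7) and equicontinuity, the supremum of $h^{-1/2}\mathsf E|D_j|$ over $u_j\notin[\delta,1-\delta]$ is arbitrarily small in probability for small $\delta$. We may therefore fix $\delta$ and assume $u_j\in[\delta,1-\delta]$.

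**The estimator $C^-$, with $h/\log^2n\to\infty$.** For large $M$, with probability close to one, $|D|_\infty\le M\sqrt h$ for all $u$. Fix $y$ and an interval $I$ of at most $M\sqrt h$ ranks. Hoeffding's inequality gives
$$P\Big(\Big|\sum_{r\in I}\{1(Y_r\le y)-p_y(U_{(r)})\}\Big|>\varepsilon\sqrt h\Big)\le2e^{-2\varepsilon^2\sqrt h/M}.$$
There are at most $n^2$ intervals, and $\sqrt h/\log n\to\infty$. So these sums are $o_P(\sqrt h)$ uniformly in $I$ and in $y$ from any finite grid.

The indicators are monotone in $y$, and $\dot C_j$ is uniformly continuous on $\{\delta/2\le u_j\le1-\delta/2\}$. Bracketing by fine grids thus extends the estimate to all $y$, for the windows under consideration. Finally, by (3), $\hat y=u_{-j}+o_P(1)$ and $U_{(r)}=u_j+o_P(1)$ on the window, uniformly. Hence (10) gives (11).

**The estimator $C^\beta$.** For $k\in\mathbb Z^d$ put
$$q(k)=\mathsf E\{K'(S'+k+e_j)-K'(S'+k)\}\in[0,1].$$
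We claim that $q(k)=\dot C_j(u)+o_P(1)$, uniformly in $|k|_\infty\le\sqrt b$ and in $u$.

The law of $S'_j$ is unimodal, so its total variation distance from its unit shift equals its largest atom. That atom is at most $c_\delta/\sqrt b$. Fix $\eta>0$ and let $\ell=\lceil\eta\sqrt b\rceil$. Averaging $q(k+re_j)$ over $0\le r<\ell$ gives
$$\big|q(k)-\ell^{-1}\mathsf E\{K'(S'+k+\ell e_j)-K'(S'+k)\}\big|\le c_\delta\eta .$$
Substitute $K'(s)=bC(s/b)+\sqrt b\,\mathbb C_b^-(s/b)$, with $s$ clipped to $[0,b]^d$. The contribution of $C$ tends to $\dot C_j(u)$ uniformly, by (S). The contribution of $\mathbb C_b^-$ is at most $\eta^{-1}$ times its modulus of continuity at $\ell/b$, which is $o_P(1)$ by (1). Letting $\eta\to0$ proves the claim.

Given the data, $D$ is independent of $S'$. So $\mathsf E(A_j\mid D)$ is $\operatorname{sign}(D_j)$ times a sum of $|D_j|$ values of $q$, at arguments with $|k|_\infty\le|D|_\infty$. Thus
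$$|\mathsf EA_j-\dot C_j(u)\mathsf ED_j|\le o_P(1)\,\mathsf E|D_j|+\mathsf E|D|_\infty^2/\sqrt b=o_P(\sqrt h).$$

### Necessity of $b,h\to\infty$

Setting $u_3=\dots=u_d=1$, we may take $d=2$. The function $\dot C_1(1/2,\cdot)$ is continuous and runs from 0 to 1. Choose $u^*=(1/2,y)$ with $\dot C_1(u^*)=1/2$. Then
$$1/3\le P(U_2\le y\mid U_1=s)\le2/3\quad\text{for $s$ near }1/2.\tag{12}$$
All four quadrants at $u^*$ therefore have positive probability. It follows that $(\mathbb G_1(1/2),\mathbb G_2(y))$ is a nondegenerate Gaussian vector. Also $\mathbb C(u^*)$ is nondegenerate, because its uncentred influence function takes the values $-1/2$ and $0$ on the two upper quadrants.

If $b$ is bounded along a subsequence, so is $Z$. If $h$ is bounded, then (5) gives $|\Delta|\le(d+1)h$, and $Z$ is bounded by (6). These bounds are deterministic, so neither case allows a nondegenerate Gaussian limit.

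### Necessity of $h/\log^2n\to\infty$

The obstruction is the presence of runs of logarithmic length, as in the Erdős–Rényi law [ER].

**Run lemma.** *Let $b/n\to1$. Suppose $P(U_{-j}\in H\mid U_j=s)\ge p$ for $s$ near $z\in(0,1)$, where $0<p<1$. Put $\ell=\lfloor c\log n\rfloor$ with $c=1/(8\log(1/p))$. With probability tending to one, there is $r$ with $|r-bz|\le\sqrt b$ such that $Y_i\in H$ for all $r-\ell<i\le r+\ell$.*

*Proof.* There are of order $\sqrt n/\log n$ disjoint candidate intervals. With probability tending to one, all their order statistics are near $z$. Given the $j$th coordinates, the intervals then succeed independently, each with probability at least $p^{2\ell}\ge n^{-1/4}$. ∎

Suppose subsampling of $C^-$ is valid at 0, but $\sqrt h\le c_1\log n$ along a subsequence. We know that $h\to\infty$, so (8) applies.

By (12) and the lemma with $p=1/3$, there are ranks $r_1,r_0$ within $\sqrt b$ of $b/2$ with the following property. All $2\ell$ second coordinates around $r_1$ are at most $y$, and all those around $r_0$ exceed $y$. Put $u^{(i)}=(r_i/b,G'_2(y))$. Both points tend to $u^*$ in probability.

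Choose $\eta>0$ with $3\eta c_1<c$. The event
$$\{\eta<\alpha''_1(1/2)<2\eta,\ \ |\alpha''_2(y)|<\eta/4\}$$
has a positive limiting probability. On it, at both points,
$$\eta-o_P(1)\le|D_1|/\sqrt h\le2\eta+o_P(1),\qquad |A_2|/\sqrt h\le\eta/4+o_P(1).$$
In particular $|D_1|\le\ell$ outside an event of vanishing probability. Hence $A_1=D_1$ at $u^{(1)}$ and $A_1=0$ at $u^{(0)}$. By (8),
$$|Z(u^{(1)})-Z(u^{(0)})|\ge\eta/2-o_P(1).$$
This contradicts weak convergence to a continuous process. Parts (a) and (b) are proved.

### Part (c)

By (7) and (8),
$$-Z(u)=\alpha''(u)-\sum_j\pi_j\alpha''_j(u_j)+o_P(1),$$
where $\pi_j=A_j/D_j\in[0,1]$ and $0/0=0$. Convexity in $\pi$ gives $\|Z\|_\infty\le\Psi(\alpha'')+o_P(1)$.

Conversely, fix $u\in(0,1)^d$, a set $J$, and a small $\delta>0$. Apply the run lemma in each coordinate $j$ at $z=u_j$. For $j\in J$ use $H=\{y\le u_{-j}-\delta\mathbf 1\}$. For $j\notin J$ use the complement of $\{y\le u_{-j}+\delta\mathbf 1\}$. The assumption $0<\dot C_j<1$ supplies a common $p>0$.

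Let $r$ be the resulting vector of ranks. Since $\sup_u|D|_\infty=o_P(\log n)$, formula (10) gives $A_j=D_j1(j\in J)$ at the point $r/b$, with probability tending to one. Thus
$$-Z(r/b)=\alpha''(u)-\sum_{j\in J}\alpha''_j(u_j)+o_P(1).$$
Finite nets of points $u$ and equicontinuity of $\alpha''$ give the reverse inequality. So $\|Z\|_\infty=\Psi(\alpha'')+o_P(1)=\Psi(W)+o_P(1)$, and Lemma 5 concludes. ∎

## 5. Weighted norms

### Proof of Proposition 3

Let $p(s)$ be either $P(U_k\le t\mid U_j=s)$ or $P(U_k>1-t\mid U_j=s)$, in the version given by $\dot C_j$, with $0<t<1$. Then $0\le p\le1$ and $\int p=t$.

Under (S2), $|p'|\le c/\rho^2$ for some $c\ge1$. If $|s'-s|\le p(s)\rho(s)^2/(4c)$, then $\rho(s')^2\ge\rho(s)^2/2$, and so $p(s')\ge p(s)/2$. Integrating gives $t\ge p(s)^2\rho(s)^2/(4c)$, which is (B$_{1/2}$).

For the converse, a Gaussian process with bounded paths has bounded variance. Take $u_j=s$, $u_k=t$ or $1-t$, and all other coordinates equal to 1. Then $0<g(u)\le t$. Moreover, $\mathbb C(u)$ equals $\mp p(s)\mathbb G_j(s)$ plus a variable with standard deviation at most $2\sqrt t$. Hence $p(s)\rho(s)\le ct^\omega+2\sqrt t$. ∎

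### A weighted bound for the empirical process

For $d=1$ and $a>1+\sqrt2$, a bound of the following kind is due to Shao and Yu [SY]. The random-sign argument is adapted from [Rio, Chapter 7].

**Lemma 7.** If the strong mixing coefficients satisfy $\mu_k=O(k^{-a})$ with $a>1$, and $0<\gamma<\gamma_0:=(1-1/a)/2$, then
$$\sup_n\mathbb E\sup_{x:\,x_1>0}|\alpha(x)|/x_1^\gamma<\infty.$$
For i.i.d. data this holds for every $\gamma<1/2$.

*Proof.* Write $\alpha(f)=\int f\,d\alpha$ and $v(f)=\sum_{k\in\mathbb Z}|\mathrm{Cov}(f(U_0),f(U_k))|$. Fix $2<p<\min(a+1,4)$. Rio's Rosenthal inequality [Rio, Theorem 6.3], specialized to $|f|\le1$, states that
$$\mathbb E|\alpha(f)|^p\le c\{v(f)^{p/2}+n^{1-p/2}\},\tag{13}$$
where $c$ depends only on $p$ and the mixing coefficients.

Suppose that functions $|f_i|\le1$ have disjoint supports of total probability $\pi$. Let $\varepsilon_i$ be independent random signs, and let $\sigma_i$ be the sign of $\mathrm{Cov}(f_i(U_0),f_i(U_k))$. For $k\ge1$,
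$$\sum_i|\mathrm{Cov}(f_i(U_0),f_i(U_k))|=\mathbb E_\varepsilon\mathrm{Cov}\Big(\sum_i\varepsilon_if_i(U_0),\sum_i\varepsilon_i\sigma_if_i(U_k)\Big)\le\min(4\mu_k,2\pi).$$
The bound $2\pi$ also holds for $k=0$. Summing over $k$ gives
$$\textstyle\sum_iv(f_i)\le c\,\pi^{2\gamma_0}.\tag{14}$$

Let $t\ge1/n$ be a power of $1/2$, and put $n_0=\lceil\log_2n\rceil$. For $l\in\{0,\dots,n_0\}^d$, partition the cube into dyadic boxes with sides $2^{-l_j}$. Let $M_l$ be the largest $|\alpha(1_Q)|$ over those boxes $Q$ contained in $\{x_1\le t\}$. An orthant with corner on the $2^{-n_0}$ grid is a disjoint union of at most one box from each partition. By monotonicity,
$$\sup_{x_1\le t}|\alpha(x)|\le\sum_lM_l+d/\sqrt n.$$
By (14), $\mathbb EM_l\le ct^{\gamma_0}$.

For a second bound, let $|l|=\max_jl_j$ and $q=\lfloor(p/2-1)|l|/2\rfloor$. Cut the cube into $2^q$ equal slabs in a direction where $l_j=|l|$. Let $f_i=\sum_Q\varepsilon_Q1_Q$, summed over the boxes in slab $i$. Jensen's inequality gives $|\alpha(1_Q)|^p\le\mathbb E_\varepsilon|\alpha(f_i)|^p$ for each such box. By (13) and (14),
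$$\mathbb EM_l^p\le c\,\mathbb E_\varepsilon\sum_i\{v(f_i)^{p/2}+n^{1-p/2}\}\le c\{2^{-q\gamma_0(p-2)}+2^qn^{1-p/2}\}\le c\,2^{-c'|l|}$$
with $c'>0$.

A weighted geometric mean of the two bounds on $\mathbb EM_l$ is summable in $l$. Hence $\mathbb E\sup_{x_1\le t}|\alpha(x)|\le ct^{\gamma'}$ for every $\gamma'<\gamma_0$. For $t<1/n$ the same expectation is at most $2\sqrt n\,t\le2\sqrt t$. Take $\gamma'>\gamma$ and sum over dyadic $t$. ∎

### Boundary bounds

From now on, $A\lesssim B$ means $A\le M_nB$ for all values of the arguments, where $M_n=O_P(1)$ does not depend on the auxiliary variables. Fix $\gamma$ as in Lemma 7, and put $\kappa=2\gamma\theta\le\min(\gamma,\theta)$. Applying Lemma 7 also to permuted and reflected data gives
$$|\alpha(x)|\lesssim x_1^\gamma,\qquad|\alpha_j(z)|\lesssim\rho(z)^{2\gamma}.\tag{15}$$

Concavity of $\rho^2$ gives $\rho(z+\lambda(z'-z))^2\ge(1-\lambda)\rho(z)^2$ for $0\le\lambda\le1$. Therefore
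$$\Big|\int_z^{z'}\frac{ds}{\rho(s)}\Big|\le\frac{2|z-z'|}{\rho(z)}.\tag{16}$$
Under (B$_\theta$), changing the coordinates $j\ge2$ first, we obtain
$$|C(x)-C(v)|\le|x_1-v_1|+\sum_{j\ge2}|x_j-v_j|\min\Big\{1,\frac{2c_0v_1^\theta}{\max(\rho(x_j),\rho(v_j))}\Big\}.\tag{17}$$

**Lemma 8.** Assume (B$_\theta$), in either the i.i.d. or the mixing case. For a sample of size $m$ and $s\in\{0,\dots,m\}^d$,
$$|K(s)-mC(s/m)|\lesssim\sqrt m\,(s_1/m)^\kappa.$$
For $C^\#$ and $C^\beta$, $|\mathbb C_m(u)|\lesssim u_1^\kappa$.

*Proof.* Put $v=s/m$ and $x=x(s)$. Both $K(s)/m$ and $C(v)$ lie in $[0,v_1]$, which settles the case $\sqrt m\,v_1\le v_1^\gamma$. Otherwise, (3) and (15) give $|x_1-v_1|\lesssim v_1^{1-\gamma}x_1^\gamma$, and hence $x_1\lesssim v_1$. Using (3), (15), (17) and $\min(1,y)\le y^{2\gamma}$,
$$\sqrt m\,|K(s)/m-C(v)|\lesssim x_1^\gamma+\sum_{j\ge2}\rho(x_j)^{2\gamma}\min\{1,v_1^\theta/\rho(x_j)\}\lesssim v_1^\kappa.$$

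For $C^\#$ and $C^\beta$ we have $\mathsf ES_j=mu_j$ and $\mathrm{Var}\,S_j\le m\rho(u_j)^2$. Jensen's inequality gives $\mathsf E(S_1/m)^\kappa\le u_1^\kappa$. By (17), $\sqrt m\,\mathsf E|C(S/m)-C(u)|\le\sqrt{u_1}+2c_0d\,u_1^\theta$. ∎

When $h\ge n/2$, Lemma 8 and (4) bound $Z$. The next lemma treats smaller $h$.

**Lemma 9.** Assume the i.i.d. case, (B$_\theta$) and $h\le n/2$. For $0<\omega<\eta<\theta$,
$$|Z^\beta(u)|\lesssim u_1^\eta,\qquad |Z^\#(u)|\lesssim u_1^\eta+(nu_1)^\omega/\sqrt h.$$

*Proof.* Choose $\gamma<1/2$ and $\varepsilon>0$ such that $(\kappa-2\varepsilon)\gamma/(1-\gamma)\ge\eta$. By (6) and Lemma 8, it suffices to bound $\Delta/\sqrt h$. For $C^\#$, take $S$ and $S'$ independent.

*Step 1: reduction to one coordinate.* Uniform order statistics from a sample of size $m$ satisfy, uniformly in $r$,
$$r/m\lesssim U_{(r)}\lesssim r/m,\qquad (m+1-r)/m\lesssim1-U_{(r)}\lesssim(m+1-r)/m.\tag{18}$$
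This follows from their representation by exponential partial sums and the strong law. With (15), it yields
$$h|(G''-G)(x(s))|\lesssim\sqrt h\,(s_1/n)^\gamma,\qquad|N_j(r)-hr/n|\lesssim\sqrt h\,\rho(r/n)^{2\gamma}.$$
The first term of (5) equals $h\,\mathsf E(G''-G)(x(S))+h(C_n-C)(u)$. It is therefore $\lesssim\sqrt h\,u_1^\kappa$ in absolute value. Moreover,
$$|T_j-S'_j|\lesssim|bS_j/n-S'_j|+\sqrt h\,\rho(S_j/n)^{2\gamma}.\tag{19}$$
For $C^\beta$, the variable $bS_j/n-S'_j$ is centred, with variance at most $h\rho(u_j)^2$. For $C^\#$, it is bounded by 2 and has absolute mean at most $4nu_j$. By Jensen's inequality,
$$\mathsf E|T_j-S'_j|\lesssim\sqrt h\,\rho(u_j)^{2\gamma}+\big[\min(1,nu_j)\big].\tag{20}$$
Here and in (21), the bracketed term is present only for $C^\#$.

In the second term of (5), replace $T_j$ by $S'_j$ for $j=1,\dots,d$ in turn. By (20), the cost for $j=1$ satisfies the required bound. For $j\ge2$, condition on $S'_1=s$ and put $t=s/b$. Let $f(r)$ be the number of kept points with first rank at most $s$ and $j$th rank at most $r$. The $j$th replacement costs at most $\mathsf E|f(T_j)-f(S'_j)|$. By Jensen's inequality in $S'_1$, it remains to prove
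$$\mathsf E|f(T_j)-f(S'_j)|\lesssim\sqrt h\,t^\eta+\big[s^\omega\big].\tag{21}$$

This is trivial for $s=0$. For $s\ge1$ and $\rho(u_j)^2\le t$ it follows from (20). So drop the index $j$, write $\rho=\rho(u)$, and assume $\rho^2>t\ge1/b$. Let $\Omega(y)$ be the oscillation of $f$ over the integers within distance $y$ of $bu$.

*Step 2: the beta copula.* Put $\sigma=\sqrt b\,\rho\ge1$. By Lemma 8 and (17),
$$\Omega(y)\lesssim t^\theta y/\rho+\sqrt b\,t^\kappa\le t^\kappa(y+\sigma)/\rho.$$
Let $V=|S'-bu|/\sigma$ and $V''=|S''-hu|/(\sqrt h\rho)$. Then $\mathsf EV''^2=1$, and all moments of $V$ are uniformly bounded because $\sigma\ge1$. Since $|S/n-u|\le\rho^2(V+V'')$, (19) gives
$$|T-S'|\le\lambda(1+V+V''),\qquad\lambda=M_n\sqrt h\,\rho^{2\gamma},\quad M_n=O_P(1).$$

Let $\Lambda=t^{-\varepsilon}$. By the Cauchy–Schwarz inequality and a high moment of $V$, the event $\{V>\Lambda\}$ contributes $\lesssim\lambda t$ to the left side of (21).

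On $\{V\le\Lambda\}$, condition on $S''$ and put $\ell=\lfloor\lambda(1+\Lambda+V'')\rfloor$. The atoms of $S'$ are at most $c/\sigma$, so the contribution is at most
$$\frac c\sigma\sum_{|r-bu|\le\Lambda\sigma}\{f(r+\ell)-f(r-\ell)\}\le\frac{2c\ell}\sigma\,\Omega(\Lambda\sigma+\ell)\lesssim\lambda\Lambda^2(1+V'')^2\,t^\kappa\rho^{2\gamma-2}.$$
The first inequality holds because each unit increment of $f$ is counted at most $2\ell$ times. The second uses $\lambda/\sigma\lesssim\rho^{2\gamma-1}$.

Average over $S''$ and combine with (20). Using $\min(1,y)\le y^{\gamma/(1-\gamma)}$,
$$\mathsf E|f(T)-f(S')|\lesssim\sqrt h\,\rho^{2\gamma}\min\{1,t^{\kappa-2\varepsilon}\rho^{2\gamma-2}\}\le\sqrt h\,t^\eta.$$

*Step 3: the checkerboard copula.* We first show that
$$\Omega(y)\lesssim yt^\theta/\rho+1+\log s.\tag{22}$$
For an integer $q\ge0$, let $\xi_r^q$ indicate that the kept point with $j$th rank $r$ has first coordinate at most $2^q/b$. Given the $j$th coordinates, these indicators are independent in $r$, with means
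$$p_r^q\le c_0(2^q/b)^\theta/\rho(U_{(r)}).$$

For fixed $r_0$, the process $\exp\sum_{r_0<r\le r'}(\xi^q_r-2p_r^q)$ is a supermartingale in $r'$. So its exponent ever exceeds $z>0$ with probability at most $e^{-z}$. If $\sum_{r\in I}(\xi_r^q-2p_r^q)>z+1$ for some interval $I$, such an exceedance starts at the first success $r_0$ in $I$. The expected number of successes is at most $2^q$, so this event has probability at most $2^qe^{-z}$. Take $z=q+M$ and sum over $q$. Simultaneously in $q$ and $I$,
$$\sum_{r\in I}\xi_r^q\le2\sum_{r\in I}p_r^q+q+O_P(1).$$

Choose the least $q$ for which $2^q/b$ is at least the $s$th order statistic of the first coordinates. By (18), $2^q\lesssim s$. Also by (18), $\rho(z)\lesssim\rho(U_{(r)})$ for $z\in[(r-1)/b,r/b]$. Hence (16) gives $\sum_{r\in I}1/\rho(U_{(r)})\lesssim y/\rho$ for the increments counted by $\Omega(y)$. This proves (22).

Finally, $|S/n-u|\le1/n\le\rho^2$. By (19), both $T$ and $S'$ lie within some $y\lesssim1+\sqrt h\,\rho^{2\gamma}$ of $bu$. Since also $\Omega(y)\le2y$,
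$$|f(T)-f(S')|\lesssim y\min(1,t^\theta/\rho)+1+\log s\lesssim\sqrt h\,t^\kappa+s^\omega.$$
This proves (21). ∎

### Proof of Theorem 2

*Sufficiency.* Validity at 0 follows from Theorem 1 in parts (a) and (b), and from [KS, Theorem 1(ii)] in part (c). In the mixing case, $\kappa$ can be any positive number below $\theta(1-1/a)$. There the first identity in (4) still holds, and the random block has the law of the first $b$ observations. Thus in every case, Lemmas 8 and 9 give, for $Y=\mathbb C_n$ and $Y=Z$,
$$|Y(u)|\lesssim\psi_n(u_1),\qquad\psi_n(t)=t^\eta+\epsilon_nt^\omega,$$
with $\eta>\omega$ and $\epsilon_n\to0$.

The hypotheses of these lemmas are invariant under permuting coordinates and under reflections $U_k\mapsto1-U_k$. The estimators $C^\#$ and $C^\beta$ commute with both operations. Permutations give $|Y(u)|\lesssim\psi_n(\min_ju_j)$.

For any copula $H$ and any $j$,
$$u_j-H(u)=\sum_{k\ne j}P_H(U_k>u_k,\ U_j\le u_j,\ U_l\le u_l\text{ for }l<k).$$
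The $k$th term is a value of the copula reflected in coordinate $k$, at a point whose $k$th coordinate is $1-u_k$. Since $Y$ is a multiple of a difference of copulas, $|Y(u)|\lesssim\psi_n(\max_{k\ne j}(1-u_k))$. Therefore $|Y|\lesssim\psi_n(g)$, and
$$\sup_{0<g\le\delta}|Y|/g^\omega\lesssim\delta^{\eta-\omega}+\epsilon_n.\tag{23}$$

The portmanteau theorem now gives
$$\sup_{0<g\le\delta}|\mathbb C|/g^\omega\to0\quad\text{in probability as }\delta\to0.\tag{24}$$
For fixed $\delta$, joint convergence with weight $\max(g,\delta)^\omega$ follows from validity at 0. By (23) and (24), we may let $\delta\to0$.

*Necessity.* Validity at $\omega$ implies validity at 0, and hence $b,h\to\infty$. This completes (a).

For (b), assume (2), and suppose $h\le c_1n^{2\omega}$ along a subsequence. Let $R$ be the second rank of the observation with the smallest first coordinate. By (2), $R/n\in[\varepsilon/2,1-\varepsilon/2]$ with probability at least $\varepsilon-o(1)$.

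That observation is kept with probability tending to one. Its second rank in the subsample is then $r=R-N$, where $N$ is conditionally hypergeometric. On the event just described, the variance of $N$ tends to infinity. So, with probability at least $\varepsilon-o(1)$,
$$|r/b-R/n|=|hR/n-N|/b>2/b.$$

The functions $u_2\mapsto nC_n^\#(1/n,u_2,1,\dots,1)$ and $u_2\mapsto nC_b^\#(1/n,u_2,1,\dots,1)$ are the uniform distribution functions on $[(R-1)/n,R/n]$ and $[(r-1)/b,r/b]$. These intervals are disjoint. At a point between them,
$$0<g\le1/n,\qquad |Z|/g^\omega\ge\sqrt{b/n}\;n^\omega/\sqrt h\ge(2c_1)^{-1/2}$$
for large $n$. In view of (24), this contradicts validity at $\omega$. ∎

**Remark.** The sufficiency statements in (b) and (c) also hold for $C^\pm$, if $\mathbb C_n$ is set to zero on $\{g<c/n\}$ and $Z$ on $\{g<c/b\}$. On the remaining sets, the weighted distances to the checkerboard processes are $O(n^{\omega-1/2})$ and $O(b^\omega\sqrt{1/b+1/h})$. Both tend to zero.

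## 6. Proof of Theorem 4

All remainders below are $O_P(1)$ in supremum norm. It therefore suffices to show that they vanish in $L^1$.

*Step 1: the full sample.* By Rademacher's theorem, $C$ is totally differentiable at almost every $u\in(0,1)^d$. Fix such a point and put $x=x(S)$. By (3),
$$\mathbb C_n(u)=\mathsf E\alpha(x)+\sqrt n\,\mathsf E\{C(x)-C(u)\},\qquad \sqrt n\,\mathsf E(x_j-u_j)=-\mathsf E\alpha_j(x_j)+o(1),$$
and $n\,\mathsf E|x-u|^2=O_P(1)$.

The first-order Taylor remainder of $C$, divided by $|x-u|$, is bounded and tends to zero as $x\to u$. The Cauchy–Schwarz inequality and equicontinuity of $\alpha$ therefore give $\mathbb C_n(u)=L\alpha(u)+o_P(1)$. By Fubini's theorem and bounded convergence, $\|\mathbb C_n-L\alpha\|_1=o_P(1)$.

By Lemma 5, it remains to prove $\|Z-LW\|_1=o_P(1)$. If $h/n$ is bounded below, this follows from (4). Passing to subsequences, assume $h/n\to0$.

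*Step 2: a small deleted fraction.* Let $u$ be uniform on the cube and independent of the data. Probabilities now refer jointly to $u$, the data and the auxiliary variables. By (7), $\mathbb ED_j^2=O(h)$. By (9) and uniform integrability, it is enough to show
$$A_j=\dot C_j(u)D_j+o_P(\sqrt h).\tag{25}$$

Let $A_j(y)$ be the expression (10) with a fixed $y$ in place of $\hat y$. The triple $(u,S',D)$ is independent of the kept sample, and the window lies in $\{1,\dots,b\}$ with probability tending to one. The sum of $1(Y_r\le y)-p_y(U_{(r)})$ over the window is conditionally centred, with variance at most $|D_j|$. It is therefore $o_P(\sqrt h)$.

Next, for any $\varphi\in L^1[0,1]$ and fixed $M$,
$$\max_{|k|\le M\sqrt h}\mathbb E\big[|\varphi(U_{(S'_j+k)})-\varphi(u_j)|\,1(1\le S'_j+k\le b)\big]\to0.$$
For continuous $\varphi$, this holds because $U_{(S'_j+k)}-u_j\to0$ in probability, uniformly in $k$. It extends to $L^1$ by approximation. Indeed, $u_j$ is uniform, so $P(S'_j=r)\le1/b$ for every $r$, and $U_{(S'_j+k)}$ has a subprobability density at most 1. Taking $\varphi=p_y$ gives
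$$A_j(y)=p_y(u_j)D_j+o_P(\sqrt h).\tag{26}$$

Finally, take a finite grid of mesh $\delta$, and let $y^-\le y^+$ be the extreme corners of the cell containing $u_{-j}$. With probability tending to one, $\hat y$ lies in this cell. Then $A_j$ lies between $A_j(y^-)$ and $A_j(y^+)$. Almost surely,
$$p_{y^-}(u_j)\le\dot C_j(u)=p_{u_{-j}}(u_j)\le p_{y^+}(u_j),$$
and $\mathbb E\{p_{y^+}(u_j)-p_{y^-}(u_j)\}\le d\delta$ because the margins are uniform. Apply (26) at the finitely many grid points and let $\delta\to0$. This proves (25). ∎
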